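\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Id}{id}
\DeclareMathOperator{\amap}{a}
\DeclareMathOperator{\cone}{cone}
\newcommand{\cha}{\widehat{\mathrm{CH}}}
\newcommand{\chh}{\widehat{\ch}}
\newcommand{\cht}{\widetilde{\ch}}
\newcommand{\Tdh}{\widehat{\Td}}
\newcommand{\Dt}{\widetilde{\mathcal D}}
\newcommand{\dd}{\mathrm d_{\mathcal D}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
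\newcommand{\QQ}{\mathbb Q}

\begin{document}

\title[The arithmetic Grothendieck-Riemann-Roch theorem]
{A short proof of the arithmetic Grothendieck-Riemann-Roch theorem
for projective morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burgos Gil, Freixas i Montplet and Li\c tcanu proved an arithmetic
Grothendieck-Riemann-Roch theorem for every projective morphism of regular
arithmetic varieties and every theory of generalized analytic torsion. We
give a shorter proof, which does not assume the case of closed immersions.
The Poincar\'e-Lelong formula and a count of degrees handle two Koszul
complexes. The rest follows from the behavior of the error term under
composition and from identities in ordinary $K_0$.
\end{abstract}

\maketitle

\section{Introduction}

The Grothendieck-Riemann-Roch theorem compares direct images in $K$-theory
with direct images of cycles. In Arakelov geometry vector bundles carry
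metrics, cycles carry currents, and the direct image in $K$-theory involves
analytic torsion. For generically smooth morphisms the comparison is due to
Gillet-Soul\'e \cite{GS:RR} in degree one and to Gillet-R\"ossler-Soul\'e
\cite{GRS} in all degrees. Zha \cite{Zha} obtained a formula for general
projective morphisms with a different direct image. Burgos Gil, Freixas i
Montplet and Li\c tcanu defined and classified the theories of analytic
torsion for projective morphisms \cite{BFL:tor}, and proved in
\cite{BFL:RR} the Riemann-Roch formula attached to each of them. Their proof
takes the case of closed immersions from \cite[Thm.~10.28]{BL}. It treats
projective spaces by a base change from $\mathbb Z$, a computation with the
metrized resolution of the diagonal, and an induction on the torsion numbers
of the bundles $\OO(-k)$.

Our purpose is to prove the same theorem, closed immersions included, with
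fewer tools. The difference between the two sides of the formula is a
homomorphism $\eps_f$ on the ordinary Grothendieck group, and it obeys a
chain rule $\eps_{gf}=\eps_gf_*+g_\flat\eps_f$. We check two special cases.
For the structure sheaf of a divisor, the error vanishes by the
Poincar\'e-Lelong formula. For the zero section of a projective completion,
its direct image to the base lies in codimension zero, and vanishes for that
reason. We then show that any family of homomorphisms with these three
properties is zero. This last argument uses neither metrics nor products nor
inverse images of arithmetic cycles. In particular, no resolution or current
has to be followed along the deformation to the normal cone, and no torsion
of a projective space has to be evaluated.

Sections \ref{sec:chow}, \ref{sec:classes} and \ref{sec:torsion} recall the
objects that occur in the statement: arithmetic Chow groups, characteristic
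classes of complexes, and direct images. The results we quote on analytic
torsion concern complex varieties only, and are those needed to define the
direct image and the genus of a theory. No result of \cite{BFL:RR} is used.
Section \ref{sec:RR} contains the theorem, an account of the ideas we borrow,
and the proof.

\section{Arithmetic Chow groups with currents}\label{sec:chow}

Fix an arithmetic ring $A$ in the sense of \cite{GS:ait}. A \emph{variety}
will be a regular scheme, flat and quasi-projective over $A$. Forms, currents
and metrics on a variety live on its complex points, and are compatible with
the conjugation $F_\infty$. Ranks and dimensions are locally constant, and
assertions about degrees are to be read on each connected component. All
Chow groups are tensored with $\QQ$, and functors on sheaves are derived.

We use the normalizations of the Deligne complex \cite[Sec.~2]{BFL:tor}. Let
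$\Dt(X)$ be the graded space whose part of \emph{degree} $p$ consists of the
real currents of type $(p-1,p-1)$, twisted by $(2\pi i)^{p-1}$, modulo the
images of $\partial$ and $\ov\partial$. On it $\dd=-2\partial\ov\partial$.
The first arithmetic Chern class of a hermitian line bundle is
$\widehat c_1(\ov L)=(\dv\sigma,-\log\|\sigma\|)$, for any rational section
$\sigma$ that is generically non-zero.

Let $\cha(X)$ be the arithmetic Chow ring of \cite{GS:ait}. Let $\cha_D(X)$
be the group of pairs $(Z,g)$, with $Z$ a cycle and $g\in\Dt(X)$ arbitrary,
modulo the same rational equivalence \cite[Sec.~2]{KM}, and put
$\omega(Z,g)=\dd g+\delta_Z$. Since every cycle has a Green current,
$\cha_D(X)$ is the sum of $\cha(X)$ and $\Dt(X)$, amalgamated over the
classes of smooth forms. It is therefore a graded $\cha(X)$-module, with
\begin{equation}\label{eq:module}
y\,(0,\eta)=(0,\omega(y)\eta),\qquad
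(0,\theta)\,z=(0,\theta\,\omega(z)),\qquad
\omega(yz)=\omega(y)\omega(z)
\end{equation}
for $y\in\cha(X)$, $z\in\cha_D(X)$, $\eta\in\Dt(X)$ and $\theta$ smooth. A
projective morphism $f$ acts by $f_*(Z,g)=(f_*Z,f_*g)$. This action is
functorial and commutes with $\omega$. In degree zero there are no currents
and no relations, and each component of $X$ has complex points, by flatness.
Hence
\begin{equation}\label{eq:degzero}
\omega\ \text{ is injective on }\ \cha{}^0_D(X).
\end{equation}

Let $W$ be a closed conical set of non-zero cotangent vectors, invariant
under $F_\infty$. Using only currents with wave front set in $W$, we obtain a
space $\Dt(X,W)$, and by amalgamation with $\cha(X)$ a group $\cha(X,W)$.
Through the comparison \cite[Thm.~3.33]{BKK:aut}, this is the group denoted
$\bigoplus_p\cha{}^p_\QQ(\mathcal X,\mathcal D_{\mathrm{cur},\mathrm a}(X,W))$
in \cite{BFL:RR}. By the Poincar\'e lemma of \cite[Thm.~4.5]{BL}, the
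inclusion of the Deligne complex of these currents in that of all currents is
a quasi-isomorphism. So $\Dt(X,W)$ injects into $\Dt(X)$, and its image
consists of the $\eta$ such that $\dd\eta$ has wave front set in $W$. It
follows that
\begin{equation}\label{eq:WF}
\cha(X,W)=\{z\in\cha_D(X)\mid \mathrm{WF}(\omega(z))\subset W\}.
\end{equation}
If $f\colon X\to Y$ is projective, $f_*$ sends this group to $\cha(Y,f_*W)$.
Here $f_*W$ is the set of non-zero covectors $(f(x),\xi)$ whose pull-back to
$x$ is zero or lies in $W$. By \eqref{eq:WF}, an identity in $\cha(Y,f_*W)$
may be checked in $\cha_D(Y)$.

The projection formula is standard (compare \cite[Prop.~4.37]{BKK}). We
include a proof of the case we need.

\begin{lemma}\label{lem:proj}
Let $f\colon X\to Y$ be projective. Let $y\in\cha(Y)$ be a polynomial in
Chern classes of hermitian vector bundles and classes $(0,\theta)$ with
$\theta$ smooth. Then $f_*(f^*y\cdot z)=y\cdot f_*z$ for all $z\in\cha_D(X)$.
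\end{lemma}

\begin{proof}
If $z=(0,\eta)$ or $y=(0,\theta)$, use \eqref{eq:module}. For smooth $f$ the
lemma then follows from \cite[Thm.~4.4.3]{GS:ait}, which covers
$z\in\cha(X)$. If $y=\widehat c_1(\ov L)$ and $z=(V,0)$ with $V$ integral,
choose a rational section $\sigma$ of $L$ that is invertible at the generic
point of $V'=f(V)$. Computing with $f^*\sigma$ and $\sigma$, both sides equal
$\deg(V/V')\,(\dv(\sigma|_{V'}),-\log\|\sigma\|\delta_{V'})$, where the
degree is zero unless $V\to V'$ is generically finite.

In general, let $g\colon Y'\to Y$ be a tower of projective bundles on which
the bundles involved have complete flags. Then $g^*y$ is a polynomial in
classes $\widehat c_1(\ov L)$ and $(0,\theta)$. Let $f'$ and $g'$ be the base
changes of $f$ and $g$. The map $g'_*$ is surjective: for a $\PP^m$-bundle,
pull-back followed by multiplication by $\widehat c_1(\ov{\OO(1)})^m$ is a
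right inverse of push-forward. Writing $z=g'_*z'$, we get
\[
f_*(f^*y\cdot z)=g_*f'_*(f'^*g^*y\cdot z')=g_*(g^*y\cdot f'_*z')
=y\cdot f_*z.\qedhere
\]
\end{proof}

\section{Characteristic classes of hermitian complexes}\label{sec:classes}

By a \emph{complex} on $X$ we mean an object of the bounded derived category
of coherent sheaves. A \emph{hermitian complex} $\ov F$ is a complex with a
hermitian structure in the sense of \cite[Sec.~3]{BFL:her}. Such a structure
is represented by an isomorphism, over the complex points, with a bounded
complex of hermitian vector bundles.

Let $\varphi$ be an additive genus with rational coefficients. By
\cite[Secs.~3--4]{BFL:her}, isomorphisms $u\colon\ov F\to\ov G$ and
distinguished triangles $\ov\tau\colon\ov F_0\to\ov F_1\to\ov F_2\to\ov
F_0[1]$ have smooth Bott-Chern classes, compatible with pull-back, such that
\[
\dd\widetilde\varphi(u)=\varphi(\ov G)-\varphi(\ov F),\qquad
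\dd\widetilde\varphi(\ov\tau)=\textstyle\sum_k(-1)^k\varphi(\ov F_k).
\]
The class $\widetilde\varphi(u)$ is additive under composition. For a
quasi-isomorphism of complexes of hermitian bundles it is the usual
Bott-Chern class of the cone. If $\ov E\to\ov E'$ is a map of such complexes,
its cone has the orthogonal sum metric, and $(u_0,u_1,u_2)$ is an isomorphism
from the triangle $E\to E'\to\cone$ to $\tau$, then
$\widetilde\varphi(\ov\tau)=\sum(-1)^k\widetilde\varphi(u_k)$.

Given $\ov F$, choose an isomorphism $u\colon E\to F$ with $E$ a bounded
complex of vector bundles on the scheme $X$, and choose metrics on $E$. Using
the arithmetic characteristic classes of \cite{GS:vb}, put
\[
\widehat\varphi(\ov F)=\textstyle\sum_k(-1)^k\widehat\varphi(\ov E^k)
+(0,\widetilde\varphi(u))\in\cha(X).
\]

\begin{lemma}\label{lem:classes}
This class is independent of the choices and commutes with pull-back. For
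every distinguished triangle,
$\sum_k(-1)^k\widehat\varphi(\ov F_k)=(0,\widetilde\varphi(\ov\tau))$.
\end{lemma}

\begin{proof}
If $c\colon E'\to E$ is a quasi-isomorphism, the formula of
\cite[Thm.~4.8]{GS:vb} for exact sequences, applied to its cone, gives
$\widehat\varphi(\ov E)-\widehat\varphi(\ov E')=(0,\widetilde\varphi(c))$.
So $u$ and $uc$ define the same class. Any two choices are dominated by a
third, which proves independence. Compatibility with pull-back is then clear.
For the last claim, compute with a triangle $E\to E'\to\cone$ on $X$ that is
isomorphic to $\tau$. The classes of the bundles cancel, and
$\sum(-1)^k(0,\widetilde\varphi(u_k))$ remains.
\end{proof}

We thus have $\chh(\ov F)$, and $\Tdh(\ov F)=\exp\widehat\lambda(\ov F)$,
where $\lambda$ is the additive genus $\log(x/(1-e^{-x}))$. Note that
$\widehat\lambda$ is a fixed linear combination of the homogeneous components
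$\chh_k$ of $\chh$. For a hermitian bundle $\ov E$ of rank $r$ one has the
familiar identity
\begin{equation}\label{eq:BS}
\Tdh(\ov E)\textstyle\sum_k(-1)^k\chh(\Lambda^k\ov E^\vee)=\widehat c_r(\ov E).
\end{equation}
Indeed, the difference of the two sides is functorial in $\ov E$ and is
killed by $\omega$. For a bundle on $X\times\PP^1$ it therefore has the same
restriction at $0$ and at $\infty$ \cite[Thm.~4.4.6]{GS:ait}. After the
injective pull-back to the flag bundle we may thus replace $\ov E$ by an
orthogonal sum of line bundles, for which \eqref{eq:BS} is an identity of
power series.

A projective morphism of varieties $f\colon X\to Y$ is a local complete
intersection, so it has a tangent complex $T_f$. We write $\ov f$ for $f$
together with a hermitian structure on $T_f$, and set
\[
\Tdh(\ov f)=\Tdh(\ov T_f),\qquad
\ov f_\flat z=f_*(\Tdh(\ov f)\,z),\qquad
\ov f_\flat\eta=f_*(\Td(\ov f)\,\eta)
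\]
for $z\in\cha_D(X)$ and $\eta\in\Dt(X)$. Then
$\ov f_\flat(0,\eta)=(0,\ov f_\flat\eta)$. The structure on a composite
$\ov g\,\ov f$ is defined so that the triangle $T_f\to T_{gf}\to f^*T_g$ is
tightly distinguished; in particular its Bott-Chern classes vanish
\cite[Sec.~5]{BFL:her}. Lemma \ref{lem:classes} gives
$\Tdh(\ov g\,\ov f)=\Tdh(\ov f)f^*\Tdh(\ov g)$, and Lemma \ref{lem:proj} gives
\begin{equation}\label{eq:flat}
(\ov g\,\ov f)_\flat=\ov g_\flat\ov f_\flat .
\end{equation}
If $\ov f{}'$ is a second structure on $f$, let
$\theta=\widetilde\lambda(\Id\colon\ov T_f\to\ov T{}'_f)$. The two classes
$\widehat\lambda$ differ by $(0,\theta)$, so that by \eqref{eq:module}
\begin{equation}\label{eq:todd}
\Tdh(\ov f{}')=\Tdh(\ov f)\,(1+(0,\mu)),\qquad
\mu=\sum_{m\ge1}\frac{\theta\,(\dd\theta)^{m-1}}{m!}.
\end{equation}
The class $\mu$ is the multiplicative secondary Todd class of
\cite[Sec.~5]{BFL:her}.

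\section{Analytic torsion and direct images}\label{sec:torsion}

A \emph{relative metrized complex} is a triple
$\ov\xi=(\ov f,\ov F,\ov{f_*F})$, where $f\colon X\to Y$ is projective and
$f$, $F$ and $f_*F$ carry arbitrary hermitian structures. A \emph{theory of
generalized analytic torsion} \cite[Def.~7.1]{BFL:tor} attaches to each such
triple of smooth complex varieties and sheaves a class
$T(\ov\xi)\in\Dt(Y,f_*\emptyset)$. It is additive for orthogonal sums and
satisfies the following axioms.
\begin{enumerate}
\item[(T1)] $\dd T(\ov\xi)=\ch(\ov{f_*F})-f_*(\Td(\ov f)\ch(\ov F))$.
\item[(T2)] $T(t^*\ov\xi)=t^*T(\ov\xi)$ if $t\colon Y'\to Y$ is transverse
to $f$.
\item[(T3)] $T(\ov f,\ov F\otimes f^*\ov E,\ov{f_*F}\otimes\ov E)
=\ch(\ov E)\,T(\ov\xi)$.
\item[(T4)] $T(\ov g\,\ov f,\ov F,\ov{g_*f_*F})
=T(\ov g,\ov{f_*F},\ov{g_*f_*F})+\ov g_\flat T(\ov\xi)$.
\end{enumerate}
The axioms imply two anomaly formulas \cite[Props.~7.4 and 7.6]{BFL:tor}.
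Let $\ov\tau$ be a distinguished triangle of hermitian complexes $\ov F_k$.
Choose structures on the terms of $f_*\tau$, and let $\ov\xi_k$ be the
resulting triples. Then
\begin{equation}\label{eq:an1}
\textstyle\sum_k(-1)^kT(\ov\xi_k)=\cht(\ov{f_*\tau})-\ov f_\flat\cht(\ov\tau).
\end{equation}
With the notation of \eqref{eq:todd},
\begin{equation}\label{eq:an2}
T(\ov f{}',\ov F,\ov{f_*F})=T(\ov\xi)-\ov f_\flat(\ch(\ov F)\mu).
\end{equation}

\begin{notation}\label{not:koszul}
Let $\ov E$ be a hermitian bundle of rank $r$ on $Y$, and $\sigma$ a section
whose zero scheme $i\colon X\to Y$ is a variety of codimension $r$. The
Koszul complex $\ov K=\Lambda^\bullet\ov E^\vee$ resolves $i_*\OO_X$. The
normal bundle is identified with $i^*E$, which gives a structure $\ov i$ with
$\Tdh(\ov i)=i^*\Tdh(\ov E)^{-1}$. We put
\[
\gamma_T(\ov E,\sigma)=\Td(\ov E)\,T(\ov i,\ov\OO_X,\ov K)\in\Dt(Y).
\]
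For a hermitian bundle $\ov N$ of rank $r$ on $X$, let
$\pi\colon\PP(N\oplus\OO)\to X$ be the bundle of lines, and $s$ the
\emph{zero section}, given by the summand $\OO$. Let $\ov Q$ be the quotient
of $\pi^*(\ov N\oplus\ov\OO)$ by $\OO(-1)$. The image $\sigma_Q$ of $(0,1)$
is a section of $Q$ with zero scheme $s(X)$.
\end{notation}

A theory is \emph{homogeneous} if $\gamma_T(\ov Q,\sigma_Q)$ is of pure
degree $r$ for every $\ov N$ \cite[Sec.~9]{BL}. According to the
classification in \cite[Thms.~7.7 and 7.14]{BFL:tor}, there is exactly one
homogeneous theory $T^h$, and every theory has the form
\begin{equation}\label{eq:genus}
T(\ov\xi)=T^h(\ov\xi)-f_*\bigl(\ch(F)\Td(T_f)S(T_f)\bigr)
\end{equation}
for a unique real additive genus $S$. Here a closed current of type $(p,p)$
is viewed in the part of degree $p+1$ of $\Dt(Y)$. Formula \eqref{eq:genus}
defines the \emph{genus associated to} $T$, and fixes its sign. The complex
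conjugate of $T^h$ is again a homogeneous theory, so it equals $T^h$. Hence
$T^h$, and by \eqref{eq:genus} every theory, respects the compatibility with
$F_\infty$ and can be applied to arithmetic varieties.

\begin{definition}\label{def:direct}
An object of the arithmetic derived category of $X$ with wave front set in
$W$ is represented by a pair $\alpha=[\ov F,\eta]$, with $\ov F$ a hermitian
complex and $\eta\in\Dt(X,W)$. As in \cite{BFL:RR}, its Chern character and
its direct image with respect to $T$ are
\[
\chh(\alpha)=\chh(\ov F)+(0,\eta),\qquad
\ov f_*\alpha=[\ov{f_*F},\ \ov f_\flat\eta-T(\ov f,\ov F,\ov{f_*F})],
\]
for any choice of hermitian structure on $f_*F$.
\end{definition}

\section{The Riemann-Roch theorem}\label{sec:RR}

\subsection{Statement and reduction to the error term}

We write $\amap(\eta)=(0,-\eta)$, with the sign of \cite[Sec.~2]{BFL:RR}. The
following is the main theorem of that article.

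\begin{theorem}\label{thm:main}
Let $\ov f\colon X\to Y$ be a projective morphism of regular arithmetic
varieties over $A$, with a hermitian structure on $T_f$. Let $T$ be a theory
of generalized analytic torsion with associated genus $S$. For every $W$ and
every $\alpha=[\ov F,\eta]$ with $\eta\in\Dt(X,W)$, we have in $\cha(Y,f_*W)$
\[
\chh(\ov f_*\alpha)=f_*\bigl(\chh(\alpha)\Tdh(\ov f)\bigr)
-\amap\bigl(f_*(\ch(F)\Td(T_f)S(T_f))\bigr).
\]
\end{theorem}

Several ideas in the proof come from earlier work. The study of an error term
that does not depend on the metrics is the method of \cite{GS:RR} and
\cite[Sec.~4.1]{GRS}. The deformation to the normal cone is that of
Baum-Fulton-MacPherson \cite{BFM}. The arithmetic theorem for closed
immersions is due to Bismut-Gillet-Soul\'e \cite{BGS}, Zha \cite{Zha} and
Burgos Gil-Li\c tcanu \cite{BL}; the reduction to Koszul complexes, and the
use of \eqref{eq:BS} for them, belong to that line of work. Bost \cite{Bost}
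and R\"ossler \cite{Roe} used the diagonal to pass from immersions to
projective spaces, as do \cite{BFL:tor,BFL:RR}. Finally, Proposition
\ref{prop:rigid} is modeled on a lemma of Panin \cite{Panin}, presented in a
simplified form by Navarro \cite{Nav}, according to which compatibility with
direct images can be tested on divisors. That lemma requires homotopy
invariance, localization and a projective bundle formula in the target
theory. Our contribution is a version in which the target is merely a
covariant functor, together with the degree argument of Lemma \ref{lem:zero}.

By \eqref{eq:genus} it suffices to prove the theorem for $T=T^h$ and $S=0$,
and we fix this theory from now on. By \eqref{eq:WF} we may work in
$\cha_D(Y)$. The terms involving $\eta$ cancel, and the difference of the two
sides is
\[
\eps(\ov\xi)=\chh(\ov{f_*F})-(0,T(\ov\xi))-\ov f_\flat\chh(\ov F).
\]
Put
\[
H(Y)=\{z\in\cha_D(Y)\mid\omega(z)=0\}.
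\]
The map $\ov f_\flat$ sends $H(X)$ to $H(Y)$. By \eqref{eq:module} and
\eqref{eq:todd}, its restriction $f_\flat$ to $H(X)$ does not depend on the
hermitian structure. By \eqref{eq:flat}, $H$ is thus a covariant functor for
projective morphisms.

\begin{lemma}\label{lem:error}
The class $\eps(\ov\xi)$ depends only on $f$ and on the class of $F$ in
$K_0(X)$. It defines a homomorphism $\eps_f\colon K_0(X)\to H(Y)$, and
\begin{align}
\eps_{gf}&=\eps_gf_*+g_\flat\eps_f,\label{eq:chain}\\
\eps_f([f^*E]\,x)&=\chh(\ov E)\,\eps_f(x)\label{eq:linear}
\end{align}
for every projective $g\colon Y\to Z$, hermitian bundle $\ov E$ on $Y$ and
$x\in K_0(X)$.
\end{lemma}

\begin{proof}
Axiom (T1) says that $\eps(\ov\xi)\in H(Y)$. For a distinguished triangle,
Lemma \ref{lem:classes} and \eqref{eq:an1} give
$\eps(\ov\xi_0)-\eps(\ov\xi_1)+\eps(\ov\xi_2)=0$, whatever the six hermitian
structures. In particular the trivial triple $(\ov f,\ov0,\ov0)$ has error
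zero. Taking it for $\ov\xi_2$, we see that $\eps(\ov\xi)$ depends only on
$\ov f$ and the isomorphism class of $F$. Being additive on triangles, it
factors through $K_0(X)$. If the structure on $f$ is changed, the variations
\eqref{eq:todd} and \eqref{eq:an2} cancel.

Formula \eqref{eq:chain} follows from (T4) and \eqref{eq:flat}. For
\eqref{eq:linear}, use structures on $F$ and $f_*F$ given by complexes of
hermitian bundles on the schemes $X$ and $Y$. Then apply (T3), the
multiplicativity of $\chh$ on bundles, and Lemma \ref{lem:proj}.
\end{proof}

\subsection{Divisors and zero sections}

In the situation of Notation \ref{not:koszul}, Lemma \ref{lem:proj} gives
$\ov i_\flat(1)=\Tdh(\ov E)^{-1}(X,0)$. Together with \eqref{eq:BS}, this
yields
\begin{equation}\label{eq:koszul}
\Tdh(\ov E)\,\eps_i(1)=\widehat c_r(\ov E)-\bigl(X,\gamma_T(\ov E,\sigma)\bigr).
\end{equation}

\begin{lemma}\label{lem:divisor}
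If $i\colon X\to Y$ is a closed immersion of varieties of codimension one,
then $\eps_i\,i^*=0$ on $K_0(Y)$.
\end{lemma}

\begin{proof}
By \eqref{eq:linear} it is enough to show that $\eps_i(1)=0$. Let $\rho$ be
the canonical section of $N=\OO_Y(X)$. The line spanned by $(\rho,1)$ defines
a map $t\colon Y\to\PP(N\oplus\OO)$. The inverse image of the zero section is
the scheme $X$, so $t$ is transverse to the zero section on complex points.
Put $\ov L=t^*\ov Q$ and $\sigma=t^*\sigma_Q$. Then $\dv\sigma=X$. By (T2)
and homogeneity,
\[
\gamma:=\gamma_T(\ov L,\sigma)=t^*\gamma_T(\ov Q,\sigma_Q)
\]
has pure degree one, that is, it is a distribution.

By (T1) and the Poincar\'e-Lelong formula, $\gamma+\log\|\sigma\|$ is
pluriharmonic, hence continuous. On the complement of $X$, (T2) and
\eqref{eq:an1} identify $T(\ov i,\ov\OO_X,\ov K)$ with the Bott-Chern class
$\cht$ of the acyclic complex $\sigma\colon\ov L^\vee\to\ov\OO$, whose
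component of degree one is $-\log\|\sigma\|$. So $\gamma+\log\|\sigma\|$
vanishes on a dense open set, and therefore everywhere. The right hand side
of \eqref{eq:koszul} is now $\widehat c_1(\ov L)-(\dv\sigma,-\log\|\sigma\|)=0$.
\end{proof}

\begin{lemma}\label{lem:zero}
For the zero section $s$ of $\pi\colon\PP(N\oplus\OO)\to X$, we have
$\pi_\flat\eps_s=0$.
\end{lemma}

\begin{proof}
Choose metrics on $N$ and $T_\pi$, and let $r$ be the rank of $N$. By
\eqref{eq:koszul} and homogeneity, $u=\Tdh(\ov Q)\,\eps_s(1)$ has pure degree
$r$. Both $s^*T_\pi$ and $s^*Q$ are isomorphic to $N$, so \eqref{eq:linear}
gives
\[
\bigl(\chh(\ov T_\pi)-\chh(\ov Q)\bigr)u
=\Tdh(\ov Q)\,\eps_s([s^*T_\pi]-[s^*Q])=0.
\]
Since $u$ has pure degree, it is killed by each component
$\chh_k(\ov T_\pi)-\chh_k(\ov Q)$, hence by
$\widehat\lambda(\ov T_\pi)-\widehat\lambda(\ov Q)$. Exponentiating, we find
\[
\pi_\flat\eps_s(1)=\pi_*\bigl(\Tdh(\ov T_\pi)\Tdh(\ov Q)^{-1}u\bigr)=\pi_*u.
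\]
As $\pi$ has relative dimension $r$, this element of $H(X)$ has degree zero.
It vanishes by \eqref{eq:degzero}. For a hermitian bundle $\ov E$ on $X$ we
have $E=s^*\pi^*E$, so \eqref{eq:linear} and Lemma \ref{lem:proj} give
$\pi_\flat\eps_s([E])=\chh(\ov E)\,\pi_\flat\eps_s(1)=0$.
\end{proof}

\subsection{Vanishing of the error term}

The rest of the proof takes place in ordinary $K$-theory. We use three
standard facts \cite{SGA6}: the projection formula, base change in
Tor-independent cartesian squares, and the fact that $K_0(\PP^n_Z)$ is
generated over $K_0(Z)$ by the powers of the hyperplane class
$1-[\OO(-1)]$.

\begin{proposition}\label{prop:rigid}
Let $H$ be any covariant functor, written $f\mapsto f_\flat$, from varieties
and projective morphisms to abelian groups. Suppose given a homomorphism
$\eps_f\colon K_0(X)\to H(Y)$ for each projective $f\colon X\to Y$, such that
\begin{enumerate}
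\item[(a)] $\eps_{gf}=\eps_gf_*+g_\flat\eps_f$;
\item[(b)] $\eps_i\,i^*=0$ for every closed immersion $i$ of codimension one;
\item[(c)] $\pi_\flat\eps_s=0$ for the zero section $s$ of every
$\pi\colon\PP(N\oplus\OO)\to X$.
\end{enumerate}
Then $\eps_f=0$ for all $f$.
\end{proposition}

\begin{proof}
Every $f$ is a closed immersion followed by a projection $\PP^n_Y\to Y$. By
(a) it is enough to treat these two cases. In both we use the following
consequence of (a). If $k,k'\colon X\to Z$ and $j\colon Z\to Z'$ are
projective, and $\eps_k=\eps_{k'}=0$, then
\begin{equation}\label{eq:move}
\eps_{jk}(x)-\eps_{jk'}(x)=\eps_j(k_*x-k'_*x).
\end{equation}

\smallskip
\noindent\emph{Closed immersions.} Let $i\colon X\to Y$ have normal bundle
$N$. Let $M$ be the blow-up of $Y\times\PP^1$ along $X\times\{\infty\}$, and
$q\colon M\to Y$ the projection. The scheme $M$ is regular. It is flat over
$A$, because the powers of the ideal of the center have $A$-flat successive
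quotients and so are $A$-flat. Thus $M$ is a variety. There is a commutative
diagram
\[
\xymatrix{
X\ar[r]^-{k_0}\ar[d]_i & X\times\PP^1\ar[d]^j & X\ar[l]_-{k_\infty}\ar[d]^s\\
Y\ar[r]^{l_0} & M & \PP(N\oplus\OO),\ar[l]_-{l_\infty}
}
\]
where $j$ is the strict transform, $l_0$ is the fiber over $0$, and
$l_\infty$ is the exceptional divisor. We have $ql_0=\Id$ and
$ql_\infty=i\pi$. The horizontal arrows have codimension one. Each square is
cartesian and Tor-independent, since its lower divisor cuts out on
$X\times\PP^1$ the Cartier divisor $X\times\{0\}$ or $X\times\{\infty\}$.

Let $x\in K_0(X)$, and let $\tilde x$ be its pull-back to $X\times\PP^1$.
Then
\[
x=k_0^*\tilde x=k_\infty^*\tilde x,\qquad
i_*x=l_0^*j_*\tilde x,\qquad s_*x=l_\infty^*j_*\tilde x.
\]
So (b) gives $\eps_{k_0}=\eps_{k_\infty}=0$ and
$\eps_{l_0}(i_*x)=\eps_{l_\infty}(s_*x)=0$. Moreover $k_{0*}x=k_{\infty*}x$,
both being equal to $(1-[\OO(-1)])\tilde x$. By (a) and \eqref{eq:move},
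\[
l_{0\flat}\eps_i(x)=\eps_{l_0i}(x)=\eps_{jk_0}(x)
=\eps_{jk_\infty}(x)=\eps_{l_\infty s}(x)=l_{\infty\flat}\eps_s(x).
\]
Applying $q_\flat$ and using (c), we obtain
$\eps_i(x)=i_\flat\pi_\flat\eps_s(x)=0$.

\smallskip
\noindent\emph{Projective spaces.} Let $p\colon P=\PP^n_Y\to Y$. We argue by
induction on $n$, for all $Y$ at once. For $n=0$ the map $p$ is a closed
immersion. Let $n\ge1$, and let $e\colon Y\to P$ be the section
$(1:0:\dots:0)$. We view $P\times_YP$ as $\PP^n_P$ by means of the second
projection $p_2$, and consider the closed immersions
\[
\Delta=(\Id,\Id),\qquad\Gamma=(\Id,ep),\qquad e'=(ep,\Id)
\]
of $P$ in $P\times_YP$. Let $\iota\colon\PP^{n-1}_P\to\PP^n_P$ be a
coordinate hyperplane.

Fix $x\in K_0(P)$. We claim that $w=\Delta_*x-\Gamma_*x$ lies in the image of
$\iota_*$. (This is a decomposition of the diagonal, in the spirit of
\cite{BS}.) Each of $\Delta$ and $\Gamma$ meets $e'$ transversally along
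$(e,e)\colon Y\to P\times_YP$. By base change,
$e'^*\Delta_*x=e_*e^*x=e'^*\Gamma_*x$, so $e'^*w=0$. Write
$w=\sum_{m\ge0}h^m\,p_2^*w_m$ with $h=\iota_*1=1-[\OO(-1)]$. Since $e'$ is a
constant section of $p_2$, we have $e'^*h=0$, and so $w_0=e'^*w=0$. Thus
$w=hv=\iota_*\iota^*v$ for some $v$, as claimed.

The error of every closed immersion is zero. Hence
$\eps_{p_2}\iota_*=\eps_{p_2\iota}$ by (a), and this vanishes by the
induction hypothesis over the base $P$. Therefore $\eps_{p_2}(w)=0$. As
$p_2\Gamma=ep$ and $p_2\Delta=\Id$, (a) and \eqref{eq:move} give
\[
e_\flat\eps_p(x)=\eps_{ep}(x)=\eps_{p_2\Gamma}(x)=\eps_{p_2\Delta}(x)
=\eps_{\Id}(x)=0.
\]
Applying $p_\flat$, we conclude that $\eps_p(x)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:error}, \ref{lem:divisor} and \ref{lem:zero}, the error
term of $T^h$ satisfies (a), (b) and (c). It is zero by Proposition
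\ref{prop:rigid}. This is the theorem for $T^h$, to which the general case
was reduced above.
\end{proof}

\end{document}
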